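\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ra}{\longrightarrow}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Af}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
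\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\title[The good component and the discriminant]
{The good component and the annihilator of the discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the universal property of the space $\cG^n_X$ of generically
\'etale families to families that are not generically \'etale. For any
separated $X$ of finite type over a field there is an integer $e$,
independent of $n$, such that every rank $n$ family in $X$ is pulled back
from $\cG^n_X$ once the annihilator of the $e$th power of its discriminant
is set to zero. For smooth $X$ one can take $e=\dim X$, and $e=1$ for
families over truncated discrete valuation rings. We also treat flat $X$
over a base.
\end{abstract}

\maketitle

\section*{Introduction}

The good component of the Hilbert scheme of $n$ points is the schematic
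closure of the locus of $n$ distinct points. Haiman \cite{Ha} described it
as a blow-up of the symmetric product in the case of the plane, and Ekedahl
and Skjelnes \cite{ES} gave such a description in general. For a separated
algebraic space $X\ra S$, Rydh and Skjelnes \cite{RS} showed directly that
the blow-up $\cG^n_X$ carries a family $\cZ_X$ with a universal property.
Call a closed subspace $Z\subseteq X\times_ST$, finite and locally free of
rank $n$ over $T$, a \emph{family}. Their theorem says that if the
discriminant ideal $D\subseteq\cO_T$ of the family is invertible, then $Z$
is the pull-back of $\cZ_X$ along a unique morphism $T\ra\cG^n_X$.

The hypothesis on $D$ excludes all infinitesimal deformations of a
non-reduced fiber. An arbitrary family is handled in \cite[Section 4]{RS} by
dividing out the annihilators of \emph{all} powers of $D$, and when $D$ is
nilpotent nothing is left of the base. We show in this article that one
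fixed power is enough, whatever the number of points.

Let $T_e\subseteq T$ be the closed subspace defined by $\Ann(D^e)$. Our main
result, Theorem (\ref{thm:main}), is that for \emph{every} family, of
\emph{any} rank $n$, the restriction to $T_e$ is the pull-back of $\cZ_X$
along a unique morphism $T_e\ra\cG^n_X$. For $X\ra S$ smooth of relative
dimension $d$, with $S$ flat over $\ZZ$ or defined over a field, this holds
with $e=d$. For $X\ra S$ flat and of finite type, with $S$ of finite type
over a field or over $\ZZ$, it holds with an integer $e$ that depends only
on $X\ra S$. Here $X$ may be singular and non-reduced. For a generically
\'etale family we have $T_e=T$, and the assertion is that of \cite{RS}.

The smallest exponent one can hope for is $e=1$. We prove in Theorem
(\ref{thm:one}) that it is attained for smooth $X$, in every dimension, when
$T$ is defined by an integrally closed ideal in a Noetherian ring. We have
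not been able to decide whether it is attained for arbitrary $T$, nor
whether flatness of $X$ is needed in the main theorem.

It follows that on a smooth variety of dimension $d$ the ideal of the good
component in the Hilbert scheme is exactly $\Ann(D^d)$. It also follows that
a finite algebra is smoothable as soon as it has a deformation over some
$K[t]/(t^N)$ with non-zero discriminant. For a fixed $n$ the existence of
\emph{some} exponent is immediate from the Noetherian property. The point is
that the exponent does not grow with $n$, and we know of no earlier bound of
this kind. No information on the singularities of the good component is
used; for recent results on these see \cite{GM}.

Our method is modelled on the proof of the Brian\c{c}on--Skoda theorem by
Ma, McDonald, R.G. and Schwede \cite{MMRS}, which builds on \cite{LT}: one
compares two Koszul complexes on a blow-up, and descends by a splitting in
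the derived category. The usual count would give an exponent of the order of
$nd=\dim X^n$. We remove the factor $n$ by keeping track of the points
separately. Each point contributes at most $d$ denominators, each of them
bounded by a conductor attached to that point, and the product of the $n$
conductors is the discriminant. For singular $X$ we also move each point
within the radius given by its conductor.

\subsection*{Structure of the article}
Section 1 describes the affine charts of the Hilbert scheme and constructs
the conductors. Section 2 contains the comparison of Koszul complexes, and
settles the case of affine space. In Section 3 we pass to flat closed
subschemes of affine space. In Section 4 we prove a lifting result for
finite algebras over truncated valuation rings. The global statements are
deduced in Section 5.

\section{Charts and conductors}

In this section we state the affine version of the problem, and we bound the
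denominators of the idempotents of a set of $n$ points.

\subsection{Notation}
Let $R=\ZZ[y_1,\dots,y_d]$ with $d\geq1$, and let $P=R^{\otimes n}$ be the
coordinate ring of the space of $n$-tuples $p_1,\dots,p_n$ of points in
$\Af^d$. For $z\in R$ we write $z(p_i)\in P$ for its image under the $i$th
co-projection. We put $R_A=R\otimes A$ and $P_A=P\otimes A$ for any ring $A$.
We fix distinct monomials $x=x_1,\dots,x_n$, and let
$$\alpha=\det\big(x_l(p_i)\big)\in P .$$
Let $g_1,\dots,g_r$ be the monomials $1$ and $y_\nu x_l$, for $\nu\leq d$ and
$l\leq n$. If the span of $x$ in a quotient algebra of $R_A$ contains all the
$g_j$, then it contains $1$ and is stable under the $y_\nu$, and so it is the
whole algebra.

\subsection{Charts}\label{subsec:charts}
Let $Q$ be a quotient of $R_A$. The families in $\Spec(Q)$ for which $x$ is a
basis form an affine open subscheme $\Spec B(Q)$ of the Hilbert scheme of
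$\Spec(Q)$ over $A$, and these charts cover it as $x$ varies \cite{GLS}. They
commute with base change in $A$. Let $E(Q)$ be the universal algebra, and let
$\delta=\det(\Tr(x_lx_m))\in B(Q)$ be its discriminant. For $A=\ZZ$ and $Q=R$
we simply write $B$ and $E$. The powers $Q^{\otimes n}$ and
$E(Q)^{\otimes n}$ are taken over $A$ and $B(Q)$, respectively.

Write $g_j=\sum_lb_{jl}x_l$ in $E(Q)$. The $b_{jl}$ generate $B(Q)$ as an
$A$-algebra. Indeed, if $B'$ is the subalgebra they generate, then
$\bigoplus_l B'x_l$ is the image of $Q\otimes_AB'$. So the universal family
is defined over $B'$, and the identity of $B(Q)$ factors through $B'$. Thus
every element of $B(Q)$ has the form $F(b)$, with $F\in A[c]$ a polynomial in
$rn$ variables $c_{jl}$.

Define $\gamma_{jl}\in P[\alpha^{-1}]$ by
$g_j(p_i)=\sum_l\gamma_{jl}x_l(p_i)$ for all $i$. The points $p_1,\dots,p_n$
form a family over $Q^{\otimes n}[\alpha^{-1}]$. It is classified by a
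homomorphism
\begin{equation}\label{eq:torsor}
B(Q)[\delta^{-1}]\ra Q^{\otimes n}[\alpha^{-1}],\qquad
b_{jl}\mapsto\gamma_{jl},\quad\delta\mapsto\alpha^2 .
\end{equation}
This is the torsor of orderings of the universal \'etale family, and so it is
faithfully flat. In particular $B(Q)[\delta^{-1}]$ is flat over $A$ if $Q$
is.

\subsection{Exponents}\label{subsec:exponent}
An element of $B(Q)$ is called \emph{torsion} if it is killed by some power
of $\delta$. If $F(b)$ is torsion, then $F(\gamma)=0$ in
$Q^{\otimes n}[\alpha^{-1}]$ by \eqref{eq:torsor}. We say that $e$ is an
\emph{exponent for $Q$} if $\delta^e$ kills all torsion in $B(Q)$, for every
$n$ and every $x$. This property is preserved by flat base change in $A$.

\begin{lemma}\label{lem:alpha}
The image of $\alpha$ in the free $B(Q)$-module $E(Q)^{\otimes n}$ has zero
annihilator in $B(Q)$, and satisfies $\alpha^3=\delta\alpha$.
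\end{lemma}

\begin{proof}
The coefficient of $x_1\otimes\dots\otimes x_n$ in $\alpha$ is $1$. For
$z\in R$ the product $\big(\sum_iz(p_i)\big)\alpha$ is the sum of the $n$
determinants obtained from $\alpha$ by replacing one $x_l$ with $zx_l$. In
$E(Q)^{\otimes n}$ this sum is $\Tr(z)\alpha$. The identity follows since
$\alpha^2=\det\big(\sum_i(x_lx_m)(p_i)\big)$.
\end{proof}

\subsection{A blow-up}
For $I\subseteq\{1,\dots,n\}$ let $J_I\subseteq P$ be the ideal generated by
the determinants $\det(z_l(p_i))_{i\in I,\,l\leq|I|}$ with $z_l\in R$, and
put $J_\emptyset=P$. Let
$$\pi:Y\ra\Spec(P)$$
be the blow-up of $\prod_IJ_I$. The scheme $Y$ is integral and flat over
$\ZZ$, and $\pi$ is an isomorphism outside the diagonals. The ideals
$\cJ_I=J_I\cO_Y$ are invertible.

Let $\cE_I$ be the image of the evaluation map $R\otimes\cO_Y\ra\cO_Y^I$. By
Cramer's rule, elements $z_l$ whose determinant generates $\cJ_I$ on an open
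set form a basis of $\cE_I$ there. Hence $\cE_I$ is a locally free subalgebra
of $\cO_Y^I$, with determinant $\cJ_I$. For $I=\{1,\dots,n\}$ we write $\cE$
and $\cJ$. Let $\iota:Y_x\ra Y$ be the open subscheme where $\alpha$
generates $\cJ$, that is, where $x$ is a basis of $\cE$. The morphism $\iota$
is affine, and the $\gamma_{jl}$ are regular on $Y_x$.

Let $\eps_1,\dots,\eps_n$ be the standard idempotents of $\cO_Y^n$. Cramer's
rule gives $\cJ\eps_i\subseteq\cE$. The next lemma says that the $n$
denominators taken together cost no more than the discriminant $\cJ^2$.

\begin{lemma}\label{lem:conductor}
There are invertible ideals $\fc_1,\dots,\fc_n\subseteq\cO_Y$ such that
$\fc_i\eps_i\subseteq\cE$ for all $i$, and $\fc_1\cdots\fc_n=\cJ^2$.
\end{lemma}

\begin{proof}
For $i\in I$ the projection $\cE_I\ra\cE_{I\setminus i}$ is surjective. Its
kernel is $\fc_{I,i}\eps_i$ for an invertible ideal $\fc_{I,i}$, and taking
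determinants gives $\cJ_I=\fc_{I,i}\cJ_{I\setminus i}$. Put
$\fc_i'=\fc_{\{1,\dots,i\},i}$ and $\fc_i''=\fc_{\{i,\dots,n\},i}$. Then
$\prod_i\fc_i'=\cJ=\prod_i\fc_i''$. A local section of $\fc_i'$ is the $i$th
coordinate of a section of $\cE$ whose earlier coordinates vanish. A local
section of $\fc''_i$ is the $i$th coordinate of a section whose later
coordinates vanish. The product of two such sections of $\cE$ is a multiple
of $\eps_i$, so we can take $\fc_i=\fc_i'\fc_i''$.
\end{proof}

\section{Comparison of Koszul complexes}

In this section we show that the vanishing of $F(\gamma)$ on the blow-up
forces the vanishing of $\delta^dF(b)$ on the Hilbert scheme.

\begin{prop}\label{prop:theta}
There is a morphism
$$\Theta:\iota_*\cO_{Y_x}\ra\LL\pi^*E^{\otimes n}$$
in the derived category of $Y$ with the following property. Its composition
with the map $\cO_Y[c]\ra\iota_*\cO_{Y_x}$ given by $c\mapsto\gamma$ is the
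pull-back of the $P$-linear map $P[c]\ra E^{\otimes n}$ that sends $F$ to
$\alpha^{2d+1}F(b)$.
\end{prop}

\begin{proof}
Put $h_j=g_j-\sum_lc_{jl}x_l\in R[c]$.

We first resolve the source. The $h_j$ define a section of the vector bundle
$\cE^r$ on $Y\times\Af^{rn}$. Let $\cK$ be its Koszul complex, viewed as a
complex of $\cO_Y[c]$-modules. At a zero of the section the $g_j$ lie in the
span of $x$, so $x$ is a basis of $\cE$ there. Hence all zeros lie over
$Y_x$. Over $Y_x$ the coordinates of the section are the
$\gamma_{jl}-c_{jl}$, which form a regular sequence. Therefore $\cK$ is a
resolution of $\iota_*\cO_{Y_x}$, and $\cK_0=\cO_Y[c]$.

Next we resolve the target. Let $C$ be the Koszul complex of the $d$ elements
$y_\nu\otimes1-1\otimes y_\nu$ of $R\otimes E$. It is a resolution of $E$ of
length $d$. As $E$ is free over $B$, the tensor power $C^{\otimes n}$ over
$B$ is a resolution of the $P$-module $E^{\otimes n}$. Its terms have the
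form $P\otimes_\ZZ M$, and $Y$ is flat over $\ZZ$. So $\pi^*C^{\otimes n}$
represents $\LL\pi^*E^{\otimes n}$.

Let $C'$ be the Koszul complex of $h_1,\dots,h_r$ over $R[c]$. The
substitution $c\mapsto b$ sends each $h_j$ into the kernel of
$R\otimes E\ra E$, and so it extends to an $R[c]$-linear map of complexes
$C'\ra C$. Taking the $n$th tensor power over $\ZZ[c]$ and pulling back to
$Y$, we get
$$\theta:\cK':=\pi^*C'^{\otimes n}\ra\pi^*C^{\otimes n}.$$
The complex $\cK'$ is graded by multidegrees $(m_1,\dots,m_n)$, and $\theta$
vanishes on every component in which some $m_i$ exceeds $d$.

Now $\cK'$ is the Koszul complex of the elements $h_j(p_i)$, that is, of the
image of our section under $\cE^r\subseteq(\cO_Y^n)^r$. This inclusion is an
isomorphism where $\alpha$ is invertible, so $\cK$ is a subcomplex of
$\cK'[\alpha^{-1}]$. A local section $\xi$ of $\cE^\vee$ has coordinates
$\xi(\eps_i)\in\fc_i^{-1}\cap\cJ^{-1}$. The terms of $\cK$ are generated by
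exterior products of such sections. Hence the component of multidegree
$(m_1,\dots,m_n)$ of a section of $\cK$ has coefficients in
\begin{equation}\label{eq:poles}
\prod_i\big(\fc_i^{-1}\cap\cJ^{-1}\big)^{m_i}.
\end{equation}
Call a multidegree \emph{small} if all $m_i\leq d$, with the possible
exception of one that equals $d+1$. By Lemma (\ref{lem:conductor}) the
fractional ideal \eqref{eq:poles} is contained in $\cJ^{-2d-1}$ for every
small multidegree.

For a section $\kappa$ of $\cK$ let $\kappa^\flat$ be the sum of the
components of $\alpha^{2d+1}\kappa$ of small multidegree. We have just seen
that $\kappa^\flat$ is a section of $\cK'$, and we define
$\Theta(\kappa)=\theta(\kappa^\flat)$. The differential lowers one $m_i$ by
one. Therefore $(\partial\kappa)^\flat$ and $\partial(\kappa^\flat)$ agree in
the multidegrees with all $m_i\leq d$, and $\theta$ kills the other
components. Thus $\Theta:\cK\ra\pi^*C^{\otimes n}$ is a map of complexes. In
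degree zero it equals $\alpha^{2d+1}\theta$, as required.
\end{proof}

\begin{prop}\label{prop:descent}
Let $A$ be Noetherian and let $Q$ be a quotient of $R_A$. Let $W$ be a
separated Noetherian $A$-scheme with a morphism to $Y$. Denote by $W_x$ the
inverse image of $Y_x$, and by $p:W\ra\Spec(P_A)$ the induced map. Assume
that there is a morphism $\lambda:\RG(W,\cO_W)\ra P_A$ in the derived
category of $P_A$ that sends $1$ to an element $a\in A$. If $F\in A[c]$ and
$k\geq0$ are such that
$$\alpha^{2k}F(\gamma)\cdot1=0\quad\text{in}\quad
H^0(W_x,\LL p^*Q^{\otimes n}),$$
then $a\delta^{d+k}F(b)=0$ in $B(Q)$.
\end{prop}

\begin{proof}
Pull $\Theta$ back to $W$, tensor it with $\LL p^*Q^{\otimes n}$, and apply
$\RG$. As $\iota$ is an affine open immersion, the source becomes
$\RG(W_x,\LL p^*Q^{\otimes n})$. By the projection formula the target becomes
$$\big(E^{\otimes n}\otimes^{\LL}_PQ^{\otimes n}\big)
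\otimes^{\LL}_{P_A}\RG(W,\cO_W).$$
Compose with $\lambda$ and take $H^0$. We obtain maps
$$H^0(W_x,\LL p^*Q^{\otimes n})\ra E^{\otimes n}\otimes_PQ^{\otimes n}
\ra E(Q)^{\otimes n}.$$
By Proposition (\ref{prop:theta}) their composition sends $G(\gamma)\cdot1$
to $a\alpha^{2d+1}G(b)$, for every $G\in P_A[c]$. With $G=\alpha^{2k}F$ we
get $a\alpha^{2d+2k+1}F(b)=0$, and Lemma (\ref{lem:alpha}) finishes the
proof.
\end{proof}

The morphisms $\lambda$ are provided by the following known fact, see
\cite{Ko} and \cite{MMRS}. We include the argument.

\begin{lemma}\label{lem:split}
Let $A$ be a domain of finite type over a field or over $\ZZ$. There is a
non-zero $a\in A$ with the following property. For every $N$, and every
proper birational morphism $Y'\ra\Af^N_A$ with $Y'$ integral, there is a
morphism $\RG(Y',\cO_{Y'})\ra A[t_1,\dots,t_N]$ in the derived category of
$A[t_1,\dots,t_N]$ that sends $1$ to $a$. If $A$ is regular one can take
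$a=1$.
\end{lemma}

\begin{proof}
By \cite[Theorems 4.1 and 8.2]{dJ} there is a proper, surjective and
generically finite morphism $S'\ra\Spec(A)$ with $S'$ regular and integral.
If $A$ is regular we take the identity. The complex $\RG(S',\cO_{S'})$ is
bounded and coherent, and generically it is a vector space in degree zero.
So it has a morphism to $A$ that sends $1$ to some $a\neq0$.

Let $V=\Af^N_{S'}$, and let $f:Y''\ra V$ be a proper birational morphism such
that $Y''$ is normal and maps to $Y'$ over $\Af^N_A$. It suffices to split
$\cO_V\ra\mathbf{R}f_*\cO_{Y''}$. The dualizing complex $f^!\cO_V$ is
concentrated in degrees $\geq0$, and its cohomology sheaf $\omega$ in degree
zero is reflexive. On the regular locus of $Y''$ the morphism $f$ is a local
complete intersection, and its Jacobian determinant is a section of $\omega$
that equals $1$ generically. This section extends to $Y''$ by normality. It
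gives morphisms
$\mathbf{R}f_*\cO_{Y''}\ra\mathbf{R}f_*f^!\cO_V\ra\cO_V$ whose composition
sends $1$ to $1$.
\end{proof}

\begin{thm}\label{thm:affinespace}
Let $A$ be a ring that is flat over $\ZZ$ or contains a field. Then $d$ is an
exponent for $A[y_1,\dots,y_d]$.
\end{thm}

\begin{proof}
By flat base change we may assume that $A$ is $\ZZ$ or $\mathbf{F}_p$. Let
$W$ be the closure in $Y\times\Spec(A)$ of the generic point of
$\Spec(P_A)$. It is integral, and proper and birational over $\Spec(P_A)$.
If $F(b)$ is torsion, then $F(\gamma)$ vanishes generically on $W_x$, and
hence on $W_x$. Apply Lemma (\ref{lem:split}) and Proposition
(\ref{prop:descent}) with $a=1$ and $k=0$.
\end{proof}

\section{Singular affine schemes}

For singular $Q$ the difficulty is that $H^0(W_x,\LL p^*Q^{\otimes n})$ has
torsion. We will bound this torsion by means of a flattening, in the manner
of \cite{RG}, that is carried out once for a single point and then used for
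each of the $n$ points.

\subsection{The family of rescalings}\label{subsec:rescale}
Let $A$ be a Noetherian domain with fraction field $K$, and let
$X=\Spec(Q)\subseteq\Af^d_A$ be non-empty and flat over $A$. Let
$\overline{X}$ be the schematic closure of $X_K$ in $\mathbf{P}^d_K$. Let $H$
be Grothendieck's Hilbert scheme of subschemes of $\mathbf{P}^d_\ZZ$ with the
Hilbert polynomial of $\overline{X}$. It is projective, and $\Gm$ acts on it
by homotheties. The subschemes $s^{-1}(\overline{X}-y)$ define a morphism
from $\Spec K[y,s,s^{-1}]$ to $H$. We let
$$\Sigma\subseteq\Spec A[y,s]\times H$$
be the closure of its graph. It is integral, and stable under the action
$(y,s,h)\mapsto(y,ts,t^{-1}h)$ of $\Gm$. Let $X'\subseteq\Sigma\times\Af^d$
be the affine part of the universal subscheme; it is flat over $\Sigma$.
With coordinates $u$ on $\Af^d$ we have the morphism
$$q:\Sigma\times\Af^d\ra\Af^d_A,\qquad q=y+su .$$
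Over the generic point of $\Sigma$ we have $X'=q^{-1}X$. By flatness
$X'\subseteq q^{-1}X$ everywhere, and we get a morphism
$\rho:\LL q^*Q\ra\cO_{X'}$.

\begin{lemma}\label{lem:sigma}
There is an integer $k\geq0$ and a morphism $\sigma:\cO_{X'}\ra\LL q^*Q$ such
that $\sigma\rho$ is multiplication by $s^k$.
\end{lemma}

\begin{proof}
Where $s$ is invertible, the substitution $u\mapsto y+su$ identifies $q$ with
the projection $\Af^d_\Sigma\ra\Af^d_A$. As $Q$ is flat over $A$, on this
open set $\LL q^*Q$ is the structure sheaf of $q^{-1}X$, and $q^{-1}X$ is
flat over $\Sigma$. Flat closed subschemes with the same generic fiber are
equal, so $\rho$ is an isomorphism there.

The flatness of $Q$ over $A$ also implies that $Q$ has finite Tor-dimension
over $R_A$. Thus $\rho$ is a morphism of bounded coherent complexes. For such
complexes on a Noetherian scheme, $\operatorname{Hom}$ commutes with
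inverting $s$. The lemma follows by clearing denominators in $\rho^{-1}$.
\end{proof}

\begin{prop}\label{prop:domain}
Let $A$ be a domain of finite type over a field or over $\ZZ$, and let $Q$ be
a non-zero quotient of $R_A$ that is flat over $A$. Let $a$ and $k$ be as in
Lemmas (\ref{lem:split}) and (\ref{lem:sigma}). Then $a\delta^{d+k}$ kills
all torsion in $B(Q)$, for every $n$ and every $x$.
\end{prop}

\begin{proof}
We first construct the scheme $W$ of Proposition (\ref{prop:descent}). Let
$Y_1$ be the closure in $Y\times\Spec(A)$ of the generic point of
$\Spec(P_A)$. Let $Y_2\ra Y_1$ be the $\Gm^n$-torsor of generators
$s_1,\dots,s_n$ of the invertible ideals $\fc_i\cO_{Y_1}$. For each $i$ the
map $(p_i,s_i):Y_2\ra\Spec A[y,s]$ is dominant, so it lifts to $\Sigma$ at
the generic point. Let $W\subseteq Y_2\times H^n$ be the closure of the graph
of these $n$ lifts. Then $W$ is integral, and each $(p_i,s_i)$ lifts to a
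morphism $W\ra\Sigma$.

The subscheme $W$ is stable under $\Gm^n$. It is therefore a $\Gm^n$-torsor
over a closed subscheme $Y'$ of the Zariski locally trivial bundle
$(Y_2\times H^n)/\Gm^n$ over $Y_1$. The scheme $Y'$ is integral, and proper
and birational over $\Spec(P_A)$. Moreover $\cO_{Y'}$ is the summand of
weight zero in the direct image of $\cO_W$. So Lemma (\ref{lem:split}) gives
a morphism $\lambda:\RG(W,\cO_W)\ra P_A$ with $\lambda(1)=a$.

On $W\times\Af^{dn}$, with coordinates $u_i=(u_{i1},\dots,u_{id})$, we have
the displaced points $q_i=p_i+s_iu_i$. They define a morphism $\mathbf{q}$ to
$\Spec(P_A)$. Since $Q$ is flat over $A$, the complex
$\mathscr{N}=\LL\mathbf{q}^*Q^{\otimes n}$ is the derived tensor product of
the $n$ pull-backs of $\LL q^*Q$. Since $X'$ is flat over $\Sigma$, the
derived tensor product of the $n$ pull-backs of $\cO_{X'}$ is the structure
sheaf of a closed subscheme $W'\subseteq W\times\Af^{dn}$ that is flat over
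$W$. From Lemma (\ref{lem:sigma}) we get morphisms
\begin{equation}\label{eq:retract}
\mathscr{N}\ra\cO_{W'}\ra\mathscr{N}
\end{equation}
whose composition is $(s_1\cdots s_n)^k$.

We write $\cE$ also for its pull-backs. The displacement preserves $\cE$.
Indeed, by Lemma (\ref{lem:conductor}),
$$\big(y_\nu(q_i)\big)_i=\big(y_\nu(p_i)\big)_i+\sum_iu_{i\nu}s_i\eps_i$$
is a section of $\cE$. So evaluation at $q_1,\dots,q_n$ is a ring
homomorphism from $R$ to the sections of $\cE$. Let
$\Omega\subseteq W_x\times\Af^{dn}$ be the open set where it takes $x$ to a
basis, and let $\tilde\gamma_{jl}\in\Gamma(\Omega,\cO)$ be the coordinates of
the image of $g_j$ in this basis. The set $\Omega$ contains the section
$u=0$, and along this section $\tilde\gamma=\gamma$.

Assume now that $F(b)$ is torsion, so that $F(\gamma)=0$ in
$Q^{\otimes n}[\alpha^{-1}]$. Over the generic point of $W$ we have
$\cE=\cO^n$. There $\mathbf{q}$ maps $W'\cap\Omega$ to
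$\Spec Q^{\otimes n}[\alpha^{-1}]$, and $\tilde\gamma=\mathbf{q}^*\gamma$.
Hence $F(\tilde\gamma)$ vanishes on the generic fiber of
$W'\cap\Omega\ra W$, and by flatness it vanishes on $W'\cap\Omega$. By
\eqref{eq:retract} we conclude that
$$(s_1\cdots s_n)^kF(\tilde\gamma)\cdot1=0\quad\text{in}\quad
H^0(\Omega,\mathscr{N}).$$
Restrict this to the section $u=0$. On $W_x$ both $s_1\cdots s_n$ and
$\alpha^2$ generate $\cJ^2$. So $\alpha^{2k}F(\gamma)\cdot1=0$ in
$H^0(W_x,\LL p^*Q^{\otimes n})$, and Proposition (\ref{prop:descent})
applies.
\end{proof}

The factor $a$ is removed by a Noetherian induction, of the kind used by
Huneke \cite{Hu} for the uniform Artin--Rees theorem.

\begin{thm}\label{thm:affine}
Let $A$ be of finite type over a field or over $\ZZ$. Then every quotient $Q$
of $R_A$ that is flat over $A$ has an exponent.
\end{thm}

\begin{proof}
We may assume that $Q\neq0$. By Noetherian induction we may also assume that
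$Q/\fa Q$ has an exponent $e(\fa)$ for every non-zero ideal $\fa\subseteq A$.
Its charts are the rings $B(Q)/\fa B(Q)$.

Let $z\in B(Q)$ be torsion and let $a\in A$ be non-zero. Then
$$\delta^{e(aA)}z=az_1$$
for some $z_1\in B(Q)$, and $az_1=0$ in $B(Q)[\delta^{-1}]$. This ring is
flat over $A$ by (\ref{subsec:charts}). Hence the image of $z_1$ in it lies
in the ideal generated by $\fa=\Ann_A(a)$.

If $A$ is a domain, we choose $a$ as in Proposition (\ref{prop:domain}). Then
$z_1$ is torsion, so $a\delta^{d+k}z_1=0$. Thus $e(aA)+d+k$ is an exponent.
If $A$ is not a domain, we choose $a$ such that $\fa\neq0$. Then $z_1$ is
torsion modulo $\fa$, so $\delta^{e(\fa)}z_1\in\fa B(Q)$. Thus
$e(aA)+e(\fa)$ is an exponent.
\end{proof}

\section{Lifting over valuation rings}

In this section we prove a form of Hensel's lemma for finite algebras, in
which the loss of precision is the first power of the discriminant. The
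enlargement of orders below is the one familiar from Zassenhaus' algorithm
\cite{Za}, applied to a product that is only approximately associative.

\subsection{Approximate algebras}
Let $V$ be a complete discrete valuation ring with maximal ideal $\fm$,
fraction field $K$ and algebraically closed residue field. Let $t\in\fm$ be
non-zero. Let $E$ now denote a $V/(t)$-algebra, free of rank $n$, whose
discriminant is not zero.

Lift $E$ to a free $V$-module $M$ with a commutative bilinear product and a
unit. The associator $[a,b,c]=(ab)c-a(bc)$ maps $M^3$ into $tM$, and
$[a,b,a]=0$ by commutativity. Let $\delta\in V$ be the discriminant of the
form on $M$ that sends $(a,b)$ to the trace of multiplication by $ab$. It
lifts the discriminant of $E$, so $t/\delta\in\fm$.

By an \emph{order} we mean a lattice $L\supseteq M$ in $M\otimes K$ that is
closed under the product. If $L=g^{-1}M$, we call $\tau=\det(g)$ the
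\emph{index} of $L$. The discriminant of $L$ is $\delta/\tau^2$, so $\tau^2$
divides $\delta$. A \emph{finite extension} of $V$ is the valuation ring of a
finite extension of $K$.

\begin{lemma}\label{lem:order}
After a finite extension of $V$ there is an order $L$ such that $L/\fm L$ is
a product of $n$ copies of the residue field.
\end{lemma}

\begin{proof}
Consider the triples $(g,\circ,z)$, where $g$ is an endomorphism of $M$,
$\circ$ is a bilinear product on $M$ and $z\in V$, that satisfy
$$g(a)\circ g(b)=g(ab),\qquad z\det(g)=\delta .$$
The lattices $g^{-1}M$ that occur are exactly the orders. These triples, over
all finite extensions of $V$, are the points of an affinoid space over $K$.
By the maximum modulus principle \cite[6.2.1, Proposition 4]{BGR} the
function $|z|$ attains a maximum. So after a finite extension there is an
order $L$ that is not strictly contained in an order over any further finite
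extension. Let $\tau$ be its index.

Choose a basis $l_i=\tau_i^{-1}m_i$ of $L$, where the $m_i$ form a basis of
$M$ and $\prod\tau_i=\tau$. The associator $[l_i,l_j,l_k]$ is zero if $i=k$.
Otherwise $\tau_i\tau_j\tau_k$ divides $\tau^2$, and the associator lies in
$t\tau^{-2}M\subseteq\fm L$. Thus $L/\fm L$ is associative.

Suppose that $L/\fm L$ is not reduced. Then it has a non-zero ideal of square
zero, whose inverse image we denote by $\mathfrak{s}\subseteq L$. If $\varpi$
is a uniformizer, then $L+\varpi^{-1/2}\mathfrak{s}$ generates an order over
$V[\varpi^{1/2}]$ that is strictly larger than the one generated by $L$. This
contradicts the choice of $L$.
\end{proof}

\begin{prop}\label{prop:hensel}
After a finite extension of $V$ there is a subalgebra $E'\subseteq V^n$ of
rank $n$ that is isomorphic to $E$ modulo $t/\delta$.
\end{prop}

\begin{proof}
Let $L$ be as in Lemma (\ref{lem:order}), with index $\tau$. Its discriminant
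is a unit, so $(\tau^2)=(\delta)$. Also $\tau L\subseteq M$. The derivative
of $z\mapsto z^2-z$ at an idempotent of $L/\fm L$ has eigenvalues $\pm1$. By
the usual Hensel lemma the primitive idempotents therefore lift to elements
$\eps_1,\dots,\eps_n$ of $L$ with $\eps_i^2=\eps_i$.

Fix $\eps=\eps_i$. Multiplication by $\eps$ induces an endomorphism $\nu$ of
$L/V\eps$ that is zero modulo $\fm$. Since $1-\nu$ is invertible we have
$L=V\eps\oplus\{z-\eps z\mid z\in L\}$. Let $w=w_i:L\ra V$ be the coordinate
along $\eps$. Then $w(\eps z)=w(z)$ for all $z$, and $w(1)=w(\eps)=1$.

For $a\in M$ we have $\eps a-\eps(\eps a)=[\eps,\eps,a]\in(t/\delta)M$. So
$\nu-\nu^2$ maps the image $\overline{M}$ of $M$ in $L/V\eps$ into
$(t/\delta)\overline{M}$. As $\nu$ is topologically nilpotent, it is a
convergent power series in $\nu-\nu^2$ with integer coefficients and no
constant term. Hence $\nu$ has the same property, that is,
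\begin{equation}\label{eq:epsM}
\eps M\subseteq V\eps+(t/\delta)M .
\end{equation}

Put $\beta(a,b)=w(ab)-w(a)w(b)$, and let $\fb\subseteq V$ be the ideal
generated by $\beta(M,M)$. We have $\beta(\eps,b)=0$, and
$$\beta(a,b)=\beta(\eps a,b)-w([\eps,a,b]).$$
For $a,b\in M$ the first term on the right lies in $(t/\delta)\fb$ by
\eqref{eq:epsM}, and the second lies in $(t/\tau)$. By Nakayama's lemma
$\fb\subseteq(t/\tau)$.

The map $(w_1,\dots,w_n):L\ra V^n$ is bijective, since it is so modulo $\fm$.
Transport the product of $V^n$ to a product $*$ on $L$; it has the same unit
as the given one. For $a,b\in M$ we have shown that
$$ab-a*b\in(t/\tau)L\subseteq(t/\delta)M .$$
Hence $M$ is closed under $*$, and we take $E'=(M,*)$.
\end{proof}

\section{The universal property}

We now let $X\ra S$ be a separated algebraic space, and deduce the global
statements from the affine ones.

\subsection{The ideal of the good component}\label{subsec:ideal}
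Let $\cH^n_X$ be the Hilbert functor of rank $n$ families, which is an
algebraic space \cite{Ry}. Let $D_\cH$ be the discriminant ideal of its
universal family. By \cite[Section 6]{RS}, the family $\cZ_X$ identifies
$\cG^n_X$ with the schematic closure of the \'etale locus in $\cH^n_X$. The
ideal of $\cG^n_X$ is therefore
$$\cI=\bigcup_{m\geq0}\Ann(D_\cH^m).$$
A family $Z\ra T$ with discriminant ideal $D$ defines a morphism
$T\ra\cH^n_X$. Recall that $T_e\subseteq T$ is defined by $\Ann(D^e)$. The
restriction of $Z$ to $T_e$ is a pull-back of $\cZ_X$ if and only if
\begin{equation}\label{eq:criterion}
D^e\cdot\cI\cO_T=0 .
\end{equation}
In that case the morphism $T_e\ra\cG^n_X$ is unique.

For an \'etale morphism $X'\ra X$ of separated spaces, the families in $X'$
that embed in $X$ form an open subspace of $\cH^n_{X'}$. This subspace is
\'etale over $\cH^n_X$, and it covers $\cH^n_X$ if $X'\ra X$ is surjective
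\cite[Sections 3 and 4]{Ry}.

\begin{thm}\label{thm:main}
Let $X\ra S$ be a separated algebraic space, and assume one of the following.
\begin{enumerate}
\item[\upshape{(i)}] $X\ra S$ is smooth of relative dimension $d$, and $S$ is
flat over $\ZZ$ or defined over a field.
\item[\upshape{(ii)}] $X\ra S$ is flat and of finite type, and $S$ is of
finite type over a field or over $\ZZ$.
\end{enumerate}
Then there is an integer $e$, which in case {\upshape(i)} can be taken to be
$d$, with the following property. For every $n$, every $S$-space $T$ and
every rank $n$ family $Z\subseteq X\times_ST$, there is a unique morphism
$f:T_e\ra\cG^n_X$ such that $f^*\cZ_X=Z\times_TT_e$.
\end{thm}

\begin{proof}
By \eqref{eq:criterion} we must show that $D_\cH^e\cI=0$ for all $n$. The
annihilators of the powers of $D_\cH$ commute with flat pull-back, so this
can be checked on a flat cover of $\cH^n_X$.

In case (ii) there is a finite \'etale cover of $S$ by affine schemes, in the
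sense of finitely many \'etale maps that are jointly surjective. We may thus
assume that $S$ is affine. We may then replace $X$ by an affine scheme
$\Spec(Q)$ that is \'etale and surjective over it. These choices do not
depend on $n$, and the assertion is Theorem (\ref{thm:affine}).

In case (i) we may assume that $S$ is affine. We may also assume $d\geq1$,
since for $d=0$ all families are \'etale. Let $Z_0$ be a geometric point of
$\cH^n_X$, with connected components $Z_1,\dots,Z_m$. Lift each $Z_j$ to an
affine scheme $X_j$ that has \'etale maps to $X$ and to $\Af^d_S$. Make the
flat base change $\Af^{dm}_S\ra S$, and compose the $j$th map to $\Af^d$ with
the $j$th universal translation. At a general point of $\Af^{dm}$ the images
of the $Z_j$ are disjoint. With $X'=\coprod X_j$ we thus obtain a point of
$\cH^n_{X'}$ above $Z_0$, near which $\cH^n_{X'}$ is \'etale over both
$\cH^n_X$ and $\cH^n_{\Af^d}$. The assertion now follows from Theorem
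(\ref{thm:affinespace}).
\end{proof}

\begin{cor}
In the situation of the theorem, the ideal of $\cG^n_X$ in $\cH^n_X$ is
$\Ann(D_\cH^e)$ for every $n$. The space $\cH^n_X$ is the schematic union of
$\cG^n_X$ and the closed subspace defined by $D_\cH^e$.
\end{cor}

\begin{proof}
The first assertion is $D_\cH^e\cI=0$. For the second, let $\delta$ be a
local generator of $D_\cH$. If $\delta^ez\in\cI$ then $z\in\cI$, and so
$\delta^ez=0$. Thus $\cI\cap D_\cH^e=0$.
\end{proof}

\begin{thm}\label{thm:one}
Let $X\ra S$ be smooth and separated, with $S$ arbitrary. Let $C$ be a
Noetherian ring over $S$, let $\fa\subseteq C$ be an integrally closed ideal,
and put $T=\Spec(C/\fa)$. Then for every rank $n$ family
$Z\subseteq X\times_ST$ there is a unique morphism $f:T_1\ra\cG^n_X$ such
that $f^*\cZ_X=Z\times_TT_1$.
\end{thm}

\begin{proof}
We must show that the ideal $D\cdot\cI\cO_T$ is zero. By the valuative
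criterion for integral closure \cite[Theorem 6.8.3]{HS}, it suffices to show
that it vanishes in $V/\fa V$ for every homomorphism from $C$ to a discrete
valuation ring $V$. We are free to make faithfully flat extensions of $V$. So
we may assume that $V$ is complete with algebraically closed residue field,
and that $T=\Spec V/(t)$ with $t\in\fm$.

If $D=0$ there is nothing to prove. If $D\neq0$ and $t=0$, then the family is
generically \'etale and $\cI\cO_T=0$. In the remaining case let $\delta\in V$
lift a generator of $D$. By Proposition (\ref{prop:hensel}), after a finite
extension there is a generically \'etale $V$-algebra $E'$ whose spectrum
agrees with $Z$ modulo $t/\delta$. The ring $E'$ is a product of complete
local rings with algebraically closed residue fields, and $X\ra S$ is smooth.
Hence the given morphism $\Spec E'/(t/\delta)\ra X$ lifts to $\Spec(E')$. By
Nakayama's lemma this lift makes $\Spec(E')$ a closed subspace of
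$X\times_S\Spec(V)$. The ideal $\cI$ pulls back to zero under the morphism
that classifies this generically \'etale family. Therefore
$\cI\cO_T\subseteq(t/\delta)$, and $D\cdot\cI\cO_T=0$.
\end{proof}

\begin{cor}
Let $K$ be an algebraically closed field, and let $E$ be a $K$-algebra of
dimension $n$ that is generated by $d$ elements. The following are
equivalent.
\begin{enumerate}
\item[\upshape{(i)}] $E$ is smoothable, that is, $\Spec(E)\subseteq\Af^d_K$
is a point of $\cG^n_{\Af^d}$.
\item[\upshape{(ii)}] $E$ has a deformation over a local Artinian $K$-algebra
whose discriminant $\delta$ satisfies $\delta^d\neq0$.
\item[\upshape{(iii)}] $E$ has a deformation over some $K[t]/(t^N)$ whose
discriminant is not zero.
\end{enumerate}
\end{cor}

\begin{proof}
By lifting the generators we embed any such deformation in $\Af^d$. The
subscheme $T_d$ in case (ii), and the subscheme $T_1$ in case (iii), contains
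the closed point of the base. So (i) follows from Theorems (\ref{thm:main})
and (\ref{thm:one}), respectively. Conversely, a point of $\cG^n_{\Af^d}$ is
the special fiber of a generically \'etale family over $K[[t]]$. Reduction
modulo a high power of $t$ gives (ii) and (iii).
\end{proof}

\begin{rem}
The exponent in Theorem (\ref{thm:main}) (ii) cannot be bounded in terms of
the dimension or the embedding dimension of $X$. For $X=\Spec K[y]/(y^m)$ the
space $\cG^2_X$ is empty. The equation $y^2=ty$ defines a family in $X$ over
$K[t]/(t^{m-1})$ with discriminant $t^2$, and so $2e\geq m-1$. The disjoint
union of these schemes over all $m$ shows that the hypothesis of finite type
cannot be dropped, even for $n=2$.
\end{rem}

\begin{rem}
For a smooth variety of dimension $d\leq2$ the Hilbert scheme is smooth
\cite{Fo} and equal to $\cG^n_X$, so that $e=0$ suffices. For $d\geq3$ and
$n$ large there are non-smoothable subschemes \cite{Ia}. Hence the exponent
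in Theorem (\ref{thm:one}) cannot be lowered, and for $d\geq3$ the least
exponent in Theorem (\ref{thm:main}) (i) lies between $1$ and $d$. We do not
know its exact value. By Theorem (\ref{thm:one}), a family showing that it
exceeds $1$ cannot be found over a base defined by an integrally closed
ideal.
\end{rem}

\begin{thebibliography}{MMRS}

\bibitem[BGR]{BGR} S. Bosch, U. G\"untzer and R. Remmert,
\emph{Non-Archimedean analysis}, Grundlehren Math. Wiss. 261, Springer, 1984.

\bibitem[dJ]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and
alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[ES]{ES} T. Ekedahl and R. Skjelnes, \emph{Recovering the good
component of the Hilbert scheme}, Ann. of Math. \textbf{179} (2014),
805--841.

\bibitem[Fo]{Fo} J. Fogarty, \emph{Algebraic families on an algebraic
surface}, Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem[GM]{GM} M. Ga{\l}\c{a}zka and M. Micha{\l}ek, \emph{Non-Gorenstein
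singularities of the smoothable component of the Hilbert scheme},
arXiv:2612.28277.

\bibitem[GLS]{GLS} T. S. Gustavsen, D. Laksov and R. Skjelnes, \emph{An
elementary, explicit, proof of the existence of Hilbert schemes of points},
J. Pure Appl. Algebra \textbf{210} (2007), 705--720.

\bibitem[Ha]{Ha} M. Haiman, \emph{$t,q$-Catalan numbers and the Hilbert
scheme}, Discrete Math. \textbf{193} (1998), 201--224.

\bibitem[Hu]{Hu} C. Huneke, \emph{Uniform bounds in Noetherian rings},
Invent. Math. \textbf{107} (1992), 203--223.

\bibitem[HS]{HS} C. Huneke and I. Swanson, \emph{Integral closure of ideals,
rings, and modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge
University Press, 2006.

\bibitem[Ia]{Ia} A. Iarrobino, \emph{Reducibility of the families of
$0$-dimensional schemes on a variety}, Invent. Math. \textbf{15} (1972),
72--77.

\bibitem[Ko]{Ko} S. Kov\'acs, \emph{A characterization of rational
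singularities}, Duke Math. J. \textbf{102} (2000), 187--191.

\bibitem[LT]{LT} J. Lipman and B. Teissier, \emph{Pseudo-rational local rings
and a theorem of Brian\c{c}on--Skoda about integral closures of ideals},
Michigan Math. J. \textbf{28} (1981), 97--116.

\bibitem[MMRS]{MMRS} L. Ma, P. M. McDonald, R. R.G. and K. Schwede, \emph{The
Brian\c{c}on--Skoda theorem for pseudo-rational and Du Bois singularities and
uniformity in excellent rings}, arXiv:2510.11540.

\bibitem[RG]{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et
de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[Ry]{Ry} D. Rydh, \emph{Representability of Hilbert schemes and
Hilbert stacks of points}, Comm. Algebra \textbf{39} (2011), 2632--2646.

\bibitem[RS]{RS} D. Rydh and R. Skjelnes, \emph{The space of generically
\'etale families}, arXiv preprint, March 2007.

\bibitem[Za]{Za} H. Zassenhaus, \emph{Ein Algorithmus zur Berechnung einer
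Minimalbasis \"uber gegebener Ordnung}, in: Funktionalanalysis,
Approximationstheorie, Numerische Mathematik, Birkh\"auser, 1967, 90--103.

\end{thebibliography}

\end{document}
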